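\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{Strongly Feasible Matching Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the matching games of Garrido-Lucero and Laraki, each couple earns the payoff of a two-player game. Pairwise stable and renegotiation proof allocations are known to exist for four classes of games, and a condition called feasibility is known to be necessary. We show that feasibility is not sufficient, even for bimatrix games in mixed strategies, where deciding existence is NP-hard. We then introduce strong feasibility and prove that it is sufficient. It is also exactly the condition under which a couple can always settle its contract alongside a couple playing an arbitrary feasible game. It covers the four known classes, ordinal potential games, finite games of perfect information, and all bimatrix games in which one player has two actions. Finally, we prove that no largest class of games guaranteeing existence can be found.
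\end{abstract}

\section{Introduction}

\subsection{Literature review}

A matching between two sets of agents is stable, in the sense of \citet{GS}, when no two agents would rather be with each other. \citet{SS} and \citet{DG} let partners exchange money. Stability then typically leaves a continuum of ways to share the gains.

\citet{Roc} selected among these outcomes by letting each couple bargain, with threat points given by the best offers available in the rest of the market. This is a fixed-point problem, since the agreement of one couple moves the threat points of the others. \citet{RS} solved it in the Demange--Gale model using Tarski's theorem. \citet{Ben} and \citet{Mol} studied related bargaining equilibria.

\citet{GL} replaced transfers by arbitrary two-player games. They called a pairwise stable allocation \emph{renegotiation proof} when every profitable change of one's own action destroys stability. Equivalently, each couple plays a \emph{constrained Nash equilibrium}, which is an equilibrium with a shared constraint in the sense of \citet{Ros}. A game is \emph{feasible} if it has such an equilibrium for all outside options that can be met. Their renegotiation process yields a renegotiation proof allocation in feasible games provided that it converges. They establish convergence for constant-sum games with a value, strictly competitive games with an equilibrium, exact potential games and infinitely repeated games.

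\citet{GL2} extended these results to one-to-many and roommates markets, for the same four classes. The introduction of that article describes the process as converging whenever all games are feasible. To our knowledge, existence has not been proved outside the four classes.

\subsection{Contributions}

The natural statement to aim for is that feasibility of all games suffices for existence. We disprove it and find the condition that takes its place.

\begin{enumerate}
\item We define \emph{strongly feasible} games. If all couples of a pairwise stable allocation play such games, except possibly one whose game is merely feasible, then the same matching supports a renegotiation proof allocation (Theorem~\ref{thm:existence}). No convergence hypothesis is needed.
\item The four known classes are strongly feasible, and so are several new ones (Theorem~\ref{thm:classes}). In particular, existence holds for all bimatrix games of size $2\times n$. It fails for size $3\times 3$.
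\item A market with three doctors, three hospitals and feasible bimatrix games can have no pairwise stable and renegotiation proof allocation. Deciding existence in markets with feasible games is NP-hard (Theorem~\ref{thm:counter}).
\item Strong feasibility cannot be weakened in Theorem~\ref{thm:existence}. For every other game, a second couple playing a feasible game can make renegotiation fail (Theorem~\ref{thm:converse}).
\item One might hope for a maximal domain theorem, in the spirit of \citet{GuS}, giving a largest class of games that guarantees existence. There is no such class (Theorem~\ref{thm:nolargest}).
\end{enumerate}

Section~\ref{sec:model} recalls the model and presents two leading examples. Section~\ref{sec:strong} contains the existence results and Section~\ref{sec:counter} the counterexample. Section~\ref{sec:necessity} studies the necessity of strong feasibility, and Section~\ref{sec:conclusions} concludes.

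\section{Matching games}\label{sec:model}

The definitions of this section are those of \citet{GL}. Vectors are compared coordinate by coordinate, and $w$ \emph{dominates} $p$ if $w\ge p$.

\subsection{Constrained Nash equilibria}

In a game $G=(X,Y,f,g)$, a doctor chooses $x\in X$ and a hospital chooses $y\in Y$. The payoff of the profile $z=(x,y)$ is $w(z)=(f(z),g(z))$. The outside options that can be met form the set
\[
A(G)=\{p\in\R^2: p\le w(z)\text{ for some }z\}.
\]
We always assume that $A(G)$ is closed and bounded above. This holds for \textbf{compact games}, that is, games with compact strategy sets and continuous payoffs.

\begin{definition}
Let $w(z)\ge p$. An \textbf{objection} to $z$ at $p$ is a unilateral deviation $z'$ that strictly raises the deviator's payoff and satisfies $w(z')\ge p$. If there is none, $z$ is a \textbf{constrained Nash equilibrium} (CNE) at $p$. The game is \textbf{feasible} if it has a CNE at every $p\in A(G)$.
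\end{definition}

Raising the outside options can only remove objections, which gives the following fact.

\begin{lemma}\label{lem:heredity}
If $z$ is a CNE at $p$ and $p\le p'\le w(z)$, then $z$ is a CNE at $p'$.
\end{lemma}

In our two leading examples, the doctor chooses the row.

\begin{example}\label{ex:L}
Let $L$ be the game on the left, played in pure strategies, with $\bot=(-1,-1)$.
\[
\begin{array}{|c|c|c|c|}\hline
0,2&3,0&1,1&\bot\\\hline
3,0&0,2&1,1&\bot\\\hline
2,1&2,1&\bot&\bot\\\hline
\bot&\bot&\bot&0,0\\\hline
\end{array}
\qquad\qquad
\begin{array}{c|l}
\text{payoff}&\text{is a CNE payoff at $(a,b)$ if and only if}\\\hline
(0,2)&a\le0,\quad 1<b\le2\\
(2,1)&a\le2,\quad 0<b\le1\\
(3,0)&1<a\le3,\quad b\le0\\
(1,1)&0<a\le1,\quad b\le1\\
(0,0)&a\le0,\quad b\le0
\end{array}
\]
The table on the right follows by inspecting the row and column of each cell. A cell $\bot$ is never a CNE. The five regions cover $A(L)$, so $L$ is feasible.\qed
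\end{example}

\begin{example}\label{ex:B}
Let $B$ be the following game, played in mixed strategies, with $\bot=(-150,-150)$. The actions $0,1,2$ are read modulo $3$.
\[
\begin{array}{c|cccc}
&0&1&2&*\\\hline
0&0,10&\bot&10,0&\bot\\
1&10,0&0,10&\bot&\bot\\
2&\bot&10,0&0,10&\bot\\
*&\bot&\bot&\bot&2,2
\end{array}
\]
The upper-left block is a variant of the non-feasible game that \citet[Example~4]{GL} attribute to Eilon Solan. We will see that the action $*$ makes $B$ feasible.\qed
\end{example}

\subsection{Pairwise stability and renegotiation proofness}

A \textbf{matching game} consists of finite sets $D$ of doctors and $H$ of hospitals, a game $G_{d,h}$ for each pair, and an individually rational payoff (IRP), $\underline f_d$ or $\underline g_h$, for each agent.\footnote{We let strategy sets depend on the pair. To give each agent a single strategy set, take the product over all possible partners.} An \textbf{allocation} is a matching together with a profile for each couple. Single agents receive their IRP.

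\begin{definition}
An allocation is \textbf{pairwise stable} if all agents get at least their IRP and no doctor and hospital, not matched to each other, have a profile making both strictly better off. It is also \textbf{renegotiation proof} if every profitable unilateral deviation within a couple leads to an allocation that is not pairwise stable.
\end{definition}

A pairwise stable allocation exists when all games are compact \citep[Theorem~1]{GL}. Since stability depends only on the sets of attainable payoffs, compactness of these sets is enough.

Fix a matching with couples $(d_i,h_i)$ and games $G_i$, $i=1,\dots,n$. A vector $q=(q_1,\dots,q_n)\in(\R^2)^n$, attainable or not, gives a payoff $u_d$ to each doctor and $v_h$ to each hospital. Let $S$ be the set of vectors that satisfy the conditions of pairwise stability. The \textbf{reservation payoffs} of couple $i$ are $p_i(q)=(r_i,s_i)$, where
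\begin{align*}
r_i&=\max\bigl\{\underline f_{d_i},\ \sup\{f_{d_i,h}(z): h\ne h_i,\ g_{d_i,h}(z)>v_h\}\bigr\},\\
s_i&=\max\bigl\{\underline g_{h_i},\ \sup\{g_{d,h_i}(z): d\ne d_i,\ f_{d,h_i}(z)>u_d\}\bigr\}.
\end{align*}
The next lemma restates the characterizations in \citet[Section~5.4]{GL}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $S$ is closed. If $q\in S$ and $q'\ge q$, then $q'\in S$.
\item[(b)] $p_i(q)$ does not depend on $q_i$ and is non-increasing in $q$.
\item[(c)] If $q\in S$, then $(p,q_{-i})\in S$ if and only if $p\ge p_i(q)$. In particular, $q_i\ge p_i(q)$.
\item[(d)] A pairwise stable allocation with payoffs $q$ is renegotiation proof if and only if each couple $i$ plays a CNE at $p_i(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b) follow from the definitions. Changing $q_i$ to $p$ affects only the conditions that involve $d_i$ or $h_i$, and these say that $p\ge p_i(q)$. This is (c). By (c), a profitable deviation preserves stability exactly when it is an objection at $p_i(q)$, which is (d).
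\end{proof}

\section{Strongly feasible games}\label{sec:strong}

Feasibility treats outside options one at a time. In a market, a couple faces a whole set of possible outside options and does not know which one will prevail.

\begin{definition}
Let $P\subseteq A(G)$. A profile $z^\circ$ is an \textbf{anchor} for $P$ if
\begin{enumerate}
\item[(A1)] $w(z^\circ)$ dominates some point of $P$;
\item[(A2)] at every $p\in P$ with $p\le w(z^\circ)$, there is a CNE $z$ with $w(z)\le w(z^\circ)$.
\end{enumerate}
The game is \textbf{strongly feasible} if every non-empty compact set $P\subseteq A(G)$ has an anchor.
\end{definition}

Feasibility is the same requirement for singletons $P$. Note that an anchor need not be an equilibrium.

\medskip\noindent\textbf{Example~\ref{ex:L}.} At the points $(0,1)$, $(1,0)$ and $(2,0)$, the only CNE payoffs of $L$ are $(2,1)$, $(1,1)$ and $(3,0)$, respectively. Every payoff that dominates one of these three points also dominates one whose CNE payoff it does not dominate. Hence $L$ is not strongly feasible.\qed

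\subsection{Existence of renegotiation proof allocations}

\begin{theorem}\label{thm:existence}
Consider a pairwise stable allocation in which every couple plays a feasible game and at most one of these games is not strongly feasible. Then there is a pairwise stable and renegotiation proof allocation with the same matching.
\end{theorem}

The idea is that a couple whose two payoffs go down raises the reservation payoffs of the others. By Lemma~\ref{lem:heredity}, this disturbs no equilibrium as long as stability is preserved. Anchors provide a starting point from which downward moves are enough.

\begin{lemma}\label{lem:anchor}
Let $\mu$ be the matching of a pairwise stable allocation, and let couples $1,\dots,m$ be those with strongly feasible games. There are profiles $z_1^\circ,\dots,z_m^\circ$ with the following properties. Call an allocation \emph{anchored} if it is pairwise stable, has matching $\mu$, and each couple $i\le m$ plays $z_i^\circ$.
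\begin{enumerate}
\item An anchored allocation exists.
\item Suppose that, in an anchored allocation, each couple $i>m$ plays a CNE at its reservation payoffs. Then changing the profile of each couple $i\le m$ once produces a pairwise stable and renegotiation proof allocation.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S_0=S\cap\prod_iA(G_i)$ is non-empty and compact. For $i=1,\dots,m$ in turn, let $P_i=\{q_i:q\in S_{i-1}\}$, choose an anchor $z_i^\circ$ for $P_i$, and set
\[
S_i=\{q\in S_{i-1}: q_i\le w(z_i^\circ)\}.
\]
This set is compact, and it is non-empty by (A1). Observe that
\begin{equation}\label{eq:down}
q\in S_m,\quad q'\in S,\quad q'\le q\quad\Longrightarrow\quad q'\in S_m .
\end{equation}

Take $q\in S_m$. Give each couple $i\le m$ its anchor, and each other couple a profile whose payoff dominates $q_i$. By Lemma~\ref{lem:basic}(a), this allocation is anchored.

For the second item, visit couples $1,\dots,m$ in turn. We maintain two properties, both true at the start. The current payoff vector $q$ lies in $S_m$, and all couples other than those still to be visited play a CNE at their current reservation payoffs.

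When couple $i$ is visited, let $p=p_i(q)$. By Lemma~\ref{lem:basic}(c), $p\le q_i=w(z_i^\circ)$ and $(p,q_{-i})\in S$. By \eqref{eq:down}, $(p,q_{-i})\in S_m\subseteq S_{i-1}$, so $p\in P_i$. By (A2), there is a CNE $z$ at $p$ with $w(z)\le q_i$. Let couple $i$ play $z$.

The new vector $q'$ lies in $S$ and satisfies $q'\le q$, so $q'\in S_m$. Moreover $p_i(q')=p$, and
\[
p_j(q)\le p_j(q')\le q_j\qquad\text{for all }j\ne i .
\]
By Lemma~\ref{lem:heredity}, every couple that was playing a CNE still does. After the last visit, Lemma~\ref{lem:basic}(d) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take an anchored allocation. If one couple has a game that is not strongly feasible, let it switch to a CNE at its reservation payoffs. Such a CNE exists by feasibility, and the allocation remains anchored by Lemma~\ref{lem:basic}(c). Now apply the second item of Lemma~\ref{lem:anchor}.
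\end{proof}

\begin{remark}
The proof uses only Lemmas~\ref{lem:heredity} and~\ref{lem:basic}, which do not need the market to have two sides. Theorem~\ref{thm:existence} therefore holds for roommates as well.
\end{remark}

\subsection{Classes of strongly feasible games}

A payoff is \emph{weakly Pareto-optimal} if no profile gives strictly more to both players. A \emph{generalized ordinal potential} \citep{MS} is a function of the profile that strictly increases with every profitable unilateral deviation.

\begin{theorem}\label{thm:classes}
The following games are strongly feasible.
\begin{enumerate}
\item Compact games with an upper semicontinuous generalized ordinal potential.
\item Finite games of perfect information without chance moves, in pure strategies.
\item Games with a weakly Pareto-optimal CNE at every $p\in A(G)$.
\item Compact games in which one strategy set is an interval, the other is a convex subset of a normed space, and both payoffs are quasi-concave in each variable separately.
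\end{enumerate}
\end{theorem}

We prove each item in turn. Fix a non-empty compact set $P\subseteq A(G)$ and put
\[
U=P+\R^2_+,\qquad K=\{z:w(z)\in U\}.
\]
The set $U$ is closed and $K$ is non-empty. Every objection at a point of $P$ belongs to $K$. A profile $z\in K$ that is a CNE at every $p\in P$ with $p\le w(z)$ is an anchor, and each proof produces such a profile.

\subsubsection{Ordinal potential games}

\begin{proof}[Proof of item 1]
We adapt the argument of \citet{GL} for exact potentials. Maximize the potential over the compact set $K$. An objection to a maximizer at a point of $P$ would lie in $K$ and have a higher potential.
\end{proof}

\subsubsection{Games of perfect information}

\begin{proof}[Proof of item 2]
Keep only the nodes that lie on a path from the root to a leaf with payoff in $U$. Solve the pruned tree by backward induction, and extend the strategies arbitrarily to the deleted nodes. The resulting profile is in $K$. An objection at a point of $P$ would follow a path of the pruned tree, so it would be a profitable deviation from the backward induction profile.
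\end{proof}

\subsubsection{Games with efficient constrained equilibria}

\begin{proof}[Proof of item 3]
Call a non-empty compact set $Q\subseteq P$ \emph{isolated} if no payoff dominates both a point of $Q$ and a point of $P\setminus Q$. The set $P$ is isolated, and so is the intersection of any chain of isolated sets. By Zorn's lemma, there is a minimal isolated set $Q$.

Let $\underline p$ be the coordinatewise minimum of $Q$. It lies in $A(G)$. Let $z$ be a weakly Pareto-optimal CNE at $\underline p$, with payoff $w=(w_1,w_2)$. If $w$ dominates a point of $Q$, then every point of $P$ that it dominates lies in $Q$, hence between $\underline p$ and $w$. By Lemma~\ref{lem:heredity}, $z$ is then an anchor.

Otherwise $Q=Q_1\cup Q_2$, where $Q_k=\{p\in Q:p_k>w_k\}$. No payoff dominates both a point of $Q_1$ and a point of $Q_2$, since it would exceed $w$ in both coordinates. As $Q\subseteq A(G)$, the two sets are disjoint. They are relatively open in $Q$, hence compact. Neither equals $Q$, because $\underline p_k\le w_k$ is attained on $Q$. Thus $Q_1$ is an isolated set smaller than $Q$, a contradiction.
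\end{proof}

\begin{remark}\label{rem:known}
Items 1 and 3 contain the four classes shown to be feasible in \citet[Theorem~8]{GL}. Exact potential games fall under item 1. In their constant-sum and strictly competitive games, every payoff is Pareto-optimal, so item 3 applies.

For infinitely repeated games, they use limit payoffs and constrained uniform equilibria, for which Lemma~\ref{lem:heredity} still holds. If some uniform equilibrium payoff dominates $p$, then by the Folk theorem a Pareto-optimal one does. Otherwise, their Section~5.3.3 constructs a CNE that maximizes one player's payoff among the payoffs dominating $p$. In both cases the CNE is weakly Pareto-optimal, and item 3 applies.
\end{remark}

\subsubsection{Games with a one-dimensional player}

\begin{proof}[Proof of item 4]
By symmetry, let $X$ be the interval. Let $X_K$ be the projection of the compact set $K$ on $X$. For $x\in X_K$, put
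\[
V(x)=\max\{g(x,y):(x,y)\in K\},
\]
and let $Y(x)$ be the set of maximizers. If $a^*$ is the least number with $(a^*,V(x))\in U$, then
\[
Y(x)=\{y: f(x,y)\ge a^*,\ g(x,y)\ge V(x)\}.
\]
Hence $Y(x)$ is convex.

Suppose that $P$ has no anchor, and let $y\in Y(x)$. Then $(x,y)$ has an objection at some $p\in P$ with $p\le w(x,y)$. By the definition of $V$, it is not an objection of the hospital. So it has the form $(x',y)$. By quasi-concavity, the whole segment from $(x,y)$ to $(x',y)$ lies in $K$.

Let $R^+$ be the set of profiles $(x,y)$ such that $f(x',y)>f(x,y)$ for some $x'>x$. Define $R^-$ likewise with $x'<x$. These sets are open, and they are disjoint because $f(\cdot,y)$ is quasi-concave. They cover the connected set $\{x\}\times Y(x)$, so one of them contains it. We say accordingly that $x$ \emph{points right} or \emph{points left}.

We claim that if $x$ points right, then all points slightly to its right belong to $X_K$ and point right. Take $y\in Y(x)$. The segment found above goes to the right. So for $t$ slightly larger than $x$ we have $t\in X_K$ and $V(t)\ge g(t,y)$. Let $t_k\downarrow x$ and $y_k\in Y(t_k)$. Every limit point $\bar y$ of $(y_k)$ satisfies $(x,\bar y)\in K$ and $g(x,\bar y)\ge g(x,y)=V(x)$. Hence $\bar y\in Y(x)$ and $(x,\bar y)\in R^+$. Since $R^+$ is open, the $t_k$ cannot all point left. This proves the claim, and the mirror statement holds for points that point left.

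Thus $x_0=\min X_K$ points right. Let $\bar x>x_0$ be the supremum of the numbers $t$ such that all points of $[x_0,t)$ belong to $X_K$ and point right. Then $\bar x\in X_K$. It cannot point right, by the claim and its maximality. It cannot point left, by the mirror statement. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that every game has a compact set of payoffs and belongs to one of the classes of Theorem~\ref{thm:classes}, which may vary with the pair. Then a pairwise stable and renegotiation proof allocation exists. In particular, this holds for bimatrix games in mixed strategies when, in each game, one player has at most two actions.
\end{corollary}

\section{Feasibility is not sufficient}\label{sec:counter}

\begin{theorem}\label{thm:counter}
There is a matching game with three doctors, three hospitals and feasible bimatrix games, played in mixed strategies, that has no pairwise stable and renegotiation proof allocation. Deciding whether such an allocation exists is NP-hard, even if every pair plays either the feasible game $B$ or a game with constant payoffs.
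\end{theorem}

We need two lemmas. The first describes the equilibria of $B$.

\begin{lemma}\label{lem:B}
Let $(a,b)\in A(B)$.
\begin{enumerate}
\item If $b>2$, there is a CNE at $(a,b)$ with payoff $(10-b,b)$. If $a>2$, there is one with payoff $(a,10-a)$. The game $B$ is feasible.
\item If $a,b\in\{0\}\cup[3,10]$, every CNE at $(a,b)$ other than $(*,*)$ has payoff $(10-b,b)$ with $b>0$, or $(a,10-a)$ with $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f+g\le10$ everywhere. The map $(i,j)\mapsto(j+1,i)$, with $*$ fixed, is a symmetry of $B$ that exchanges the players.

\emph{Item 1.} Let $b>2$. The hospital plays column $0$, and the doctor plays rows $0$ and $1$ with probabilities $b/10$ and $1-b/10$. The payoff is $(10-b,b)\ge(a,b)$. Any gain for the doctor brings $g$ below $b$. The other columns give the hospital at most $0$. So this profile is a CNE. The case $a>2$ is symmetric. If $a,b\le2$, the Nash equilibrium $(*,*)$ is a CNE.

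\emph{Item 2.} Let $(x,y)$ be a CNE, and let $\delta$ be the probability of reaching a cell $\bot$. From $0\le f+g\le10-300\delta$ we get $\delta\le1/30$.

Let $\delta_k$ be the probability of $\bot$ when row $k$ meets $y$. Both players' payoffs from that row lie in $[-150\delta_k,\,10-150\delta_k]$. Some row $k$ has $\delta_k\le1/30$, and so gives both players at least $-5$. A row with $\delta_l>1/10$ gives both less than $-5$. Such a row is not used, since moving its weight to $k$ would be an objection. The same holds for columns.

Call an action \emph{heavy} if its probability exceeds $1/10$. We have shown that a heavy action forms no cell $\bot$ with any action used by the opponent. Each player has a heavy action. If $*$ is heavy for either player, the profile must be $(*,*)$.

Otherwise, some row $i$ and some column $j\in\{i,i-1\}$ are heavy. By symmetry, let $j=i$. Then $x$ uses only rows $i$ and $i+1$, and $y$ uses only columns $i$ and $i-1$. Writing $s=x_{i+1}<1$ and $t=y_{i-1}$,
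\[
f=10(s+t-2st)-150st,\qquad g=10(1-s)(1-t)-150st .
\]
\textbf{Case 1.} $st>0$. The cell $(i+1,i-1)$ is $\bot$, so $s,t\le1/10$. Hence $f\le2$ and $a=0$. Setting $t=0$ raises $g$ and gives $f=10s\ge0$. This is an objection, so the case is impossible.

\noindent\textbf{Case 2.} $t=0$. The payoff is $(10s,10-10s)$. A small increase of $s$ is an objection unless $b=10-10s>0$.

\noindent\textbf{Case 3.} $s=0<t$. The payoff is $(10t,10-10t)$. A small decrease of $t$ is an objection unless $a=10t>0$.
\end{proof}

\begin{remark}
The proof of item 2 applies unchanged to the upper-left $3\times3$ block of $B$, and shows that this block has no CNE at $(0,0)$. A market made of one pair playing this block, with null IRPs, has no pairwise stable and renegotiation proof allocation. The bound of two actions in Corollary~\ref{cor:main} is therefore sharp.
\end{remark}

We now connect copies of $B$. Consider doctors $d_1,\dots,d_n$ and hospitals $h_1,\dots,h_n$ with null IRPs, where each pair $(d_i,h_i)$ plays $B$. All other games have constant payoffs, and so are feasible.
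\begin{itemize}
\item A \emph{link} from $j$ to $i$ means that $(d_i,h_j)$ has payoff $(3,6)$ and $(d_j,h_i)$ has payoff $(6,3)$.
\item A \emph{half link} from $j$ to $i$ specifies only that $(d_i,h_j)$ has payoff $(3,6)$.
\item The remaining pairs have payoff $(0,0)$.
\end{itemize}

\begin{lemma}\label{lem:network}
Suppose that every index receives a link. A pairwise stable and renegotiation proof allocation exists if and only if the indices can be labelled true or false so that
\begin{enumerate}
\item every true index receives a link from a false one;
\item every false index receives a link or a half link from a true one.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a pairwise stable allocation, and suppose that $d_i$ and $h_i$ are not matched together. Each of them gets $0$, $3$ or $6$. Unless both get $6$, they block with the payoff $(3.5,6.5)$ or $(6.5,3.5)$ of $B$. But if $d_i$ gets $6$, her partner $h_k$ gets $3$ and is separated from $d_k$, so $(d_k,h_k)$ blocks. Hence $d_i$ is matched with $h_i$ for all $i$.

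Suppose that the allocation is also renegotiation proof. All reservation payoffs lie in $\{0,3,6\}$. If there is a link from $j$ to $i$, one member of couple $j$ gets less than $6$, so $p_i\ne(0,0)$. This excludes the profile $(*,*)$. By Lemma~\ref{lem:B}, every agent then gets at least $3$.

A reservation payoff of $6$ requires an outside partner who currently gets less than $3$. So all reservation payoffs lie in $\{0,3\}$. More precisely, $r_i=3$ if and only if $i$ receives a link or half link from some $j$ with $v_{h_j}<6$. Likewise, $s_i=3$ if and only if $i$ receives a link from some $j$ with $u_{d_j}<6$. By Lemma~\ref{lem:B} again, couple $i$ either gets $(7,3)$ and has $s_i=3$, or gets $(3,7)$ and has $r_i=3$. Label it true in the first case and false in the second.

Conversely, given a labelling, assign $(7,3)$ to true couples and $(3,7)$ to false ones. The reservation payoffs are as just described, so this vector is stable. Item 1 of Lemma~\ref{lem:B} provides CNEs with these payoffs.
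\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take three indices with links $1\to2\to3\to1$. Labels would have to alternate around this odd cycle, which is impossible.

For hardness, take an instance of 3-SAT. For each variable, create a directed cycle of four links, whose first two indices represent the variable and its negation. Labels alternate around this cycle, so they encode a truth value. For each clause, create links $c_1\to c_2\to c_3\to c_1$ and a half link from each of its literals to $c_1$.

The conditions at $c_2$ and $c_3$ force $c_1$ and $c_3$ to have the same label. They cannot be true, since the only link into $c_1$ comes from $c_3$. They can be false exactly when some literal of the clause is true. So a labelling exists if and only if the formula is satisfiable.
\end{proof}

In the market with three couples, giving $(5,5)$ to each couple is pairwise stable. Yet no renegotiation process, whatever its starting point or oracle, can reach a renegotiation proof allocation.

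\section{Necessity of strong feasibility}\label{sec:necessity}

\subsection{A characterization}

\begin{theorem}\label{thm:converse}
For any game $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is strongly feasible.
\item[(ii)] Whenever one couple of a pairwise stable allocation plays a feasible game and all other couples play $G$, there is a pairwise stable and renegotiation proof allocation with the same matching.
\end{enumerate}
If (i) fails, then (ii) fails in a market with two couples, in which the two unmatched pairs have compact potential games. If $G$ is finite, the game of the second couple can be taken finite.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:existence} shows that (i) implies (ii). Suppose that a non-empty compact set $P\subseteq A(G)$ has no anchor. Let $U=P+\R^2_+$, and let $W\neq\emptyset$ be the set of payoffs of $G$ that lie in $U$. For each $w\in W$, condition (A2) fails, so we may choose $\bar p(w)\in P$ such that
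\begin{equation}\label{eq:bad}
\bar p(w)\le w,\qquad\text{and no CNE at $\bar p(w)$ has a payoff dominated by $w$.}
\end{equation}
We construct a second couple that answers the payoff $w$ by creating the outside options $\bar p(w)$.

\medskip\noindent\textbf{Step 1. Coding points by intervals.} For $\tau\in\R$, let
\[
\alpha(\tau)=\min_{p\in P}\max\{p_1,p_2+\tau\},\qquad \beta(\tau)=\alpha(\tau)-\tau .
\]
Both functions are continuous and unbounded above, $\alpha$ is non-decreasing, $\beta$ is non-increasing, and $(\alpha(\tau),\beta(\tau))\in U$. For $w\in U$, put
\[
J(w)=\{\tau:\alpha(\tau)\le w_1,\ \beta(\tau)\le w_2\}.
\]
This is a compact interval containing $w_1-w_2$. By continuity,
\begin{equation}\label{eq:decode}
w=\bigl(\alpha(\max J(w)),\ \beta(\min J(w))\bigr).
\end{equation}
Hence, for $w,w'\in U$, we have $J(w')\subseteq J(w)$ if and only if $w'\le w$.

Choose $T$ with $J(w)\subseteq(-T,T)$ for all $w\in W$. If $G$ is finite, let $\Theta$ be the set of endpoints of the intervals $J(w)$ and $J(\bar p(w))$, $w\in W$. Otherwise let $\Theta=[-T,T]$. Fix any group law $\circ$ on $\Theta$, for instance by a bijection with a cyclic group or with $\R$.

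Let $\mathcal J$ be the set of closed intervals with endpoints in $\Theta$, singletons included. For $J\in\mathcal J$, write $\langle J\rangle=(\min J,-\max J)$. Note that $\langle I\rangle\ge\langle J\rangle$ means $I\subseteq J$. Define
\[
I(J)=\begin{cases}J(\bar p(w))&\text{if $J=J(w)$ with $w\in W$,}\\ J&\text{otherwise.}\end{cases}
\]
In both cases $I(J)\subseteq J$.

\medskip\noindent\textbf{Step 2. The game $G'$.} Each player's strategy set is the disjoint union of $\mathcal J$ and $\Theta$. Write $e(\theta)=(\theta,-\theta)$. For $J\in\mathcal J$ and $x,y\in\Theta$, the payoffs are
\[
\begin{array}{llcll}
(J,J)\mapsto\langle I(J)\rangle,&&\qquad&(x,J)\mapsto e(x)&\text{if }x>\max J,\\
(x,y)\mapsto e(x\circ y),&&&(J,y)\mapsto e(y)&\text{if }y<\min J.
\end{array}
\]
Every other profile pays $\bot=(-T-1,-T-1)$. The set $A(G')$ consists of the points dominated by some $e(\theta)$, so it is closed and bounded above.

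The game $G'$ is feasible. Given $(a,b)\in A(G')$, let $J$ be the smallest interval containing the non-empty compact set $\Theta\cap[a,-b]$. The profile $(J,J)$ pays at least $\langle J\rangle\ge(a,b)$. A profitable deviation of the doctor is some $x>\max J$, which gives the hospital $-x<b$. A profitable deviation of the hospital is some $y<\min J$, which gives the doctor $y<a$. So $(J,J)$ is a CNE at $(a,b)$.

We claim that, for $J'\in\mathcal J$,
\begin{equation}\label{eq:claim}
\text{every CNE at $\langle J'\rangle$ pays $\langle I(J)\rangle$ for some $J\in\mathcal J$ with $I(J)\subseteq J'\subseteq J$.}
\end{equation}
If the CNE is $(J,J)$, then $I(J)\subseteq J'$ because its payoff dominates $\langle J'\rangle$. Moreover $J'\subseteq J$, since otherwise $x=\max J'$ or $y=\min J'$ would be an objection.

Any other CNE pays $e(\theta)$ with $\theta\in J'$. From such a profile, the doctor can reach $e(\theta')$ for every $\theta'>\theta$ in $\Theta$, and the hospital can do so for every $\theta'<\theta$ in $\Theta$. Hence $J'=\{\theta\}$, and the claim holds with $J=J'$.

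\medskip\noindent\textbf{Step 3. The market.} Couple $(d_1,h_1)$ plays $G$ and couple $(d_2,h_2)$ plays $G'$. In each of the other two games, the doctor picks $\tau\in[-T,T]$ and the hospital has a single action, so these are potential games. Their payoffs are
\[
(\alpha(\tau),-\tau)\ \text{ for }(d_1,h_2),\qquad(\tau,\beta(\tau))\ \text{ for }(d_2,h_1).
\]
The IRPs are $\alpha(-T)$ for $d_1$, $\beta(T)$ for $h_1$, and $-T$ for $d_2$ and $h_2$. By the continuity and monotonicity of $\alpha$ and $\beta$:
\begin{itemize}
\item if couple 2 gets $\langle I\rangle$, the reservation payoffs of couple 1 are $(\alpha(\max I),\beta(\min I))\in U$;
\item if couple 1 gets $w\in W$, the reservation payoffs of couple 2 are $\langle J(w)\rangle$.
\end{itemize}
For any $w\in W$, the payoffs $w$ and $\langle I(J(w))\rangle$ are therefore pairwise stable. Indeed, by \eqref{eq:decode}, the reservation payoffs are $\bar p(w)$ and $\langle J(w)\rangle$.

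Suppose that a pairwise stable allocation with this matching is renegotiation proof. Couple 2 does not get $\bot$, so couple 1 gets some $w'\in W$. By \eqref{eq:claim}, couple 2 gets $\langle I(J)\rangle$ with $I(J)\subseteq J(w')\subseteq J$. The interval $J$ has the form $J(w)$ with $w\in W$, since otherwise $I(J)=J$ would force $J=J(w')$. Thus $w'\le w$, and the reservation payoffs of couple 1 are $\bar p(w)$. Couple 1 then plays a CNE at $\bar p(w)$ whose payoff is dominated by $w$. This contradicts \eqref{eq:bad}.
\end{proof}

\subsection{There is no largest class of games}

Call a class of compact games \textbf{safe} if every matching game whose games all belong to the class has a pairwise stable and renegotiation proof allocation. By Theorem~\ref{thm:existence}, the class $\mathcal S$ of compact strongly feasible games is safe. Let $L^\top$ be the game of Example~\ref{ex:L} with the hospital choosing the row and receiving the first payoff.

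\begin{theorem}\label{thm:nolargest}
The classes $\mathcal S\cup\{L\}$ and $\mathcal S\cup\{L^\top\}$ are safe, but their union is not. Hence there is no property of games such that a class is safe exactly when all its members have that property.
\end{theorem}

\begin{proof}
\emph{The two classes are safe.} By symmetry, consider $\mathcal S\cup\{L\}$. Among the anchored allocations of Lemma~\ref{lem:anchor}, choose one that maximizes the total payoff of the hospitals playing $L$. By Lemma~\ref{lem:basic}(a), we may assume that each couple playing $L$ gets $(0,2)$, $(2,1)$ or $(3,0)$. In a couple getting $(3,0)$, the doctor's reservation payoff exceeds $2$. Otherwise the couple could switch to $(2,1)$ and raise the total.

Now let the couples playing $L$ that are not at a CNE switch to one, one couple at a time. The allocation remains anchored. We show by induction that no switch raises a hospital's payoff, so that no doctor's reservation payoff ever falls. We use the table of Example~\ref{ex:L}, whose upper bounds always hold by stability.
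\begin{itemize}
\item A couple at $(3,0)$, $(1,1)$ or $(0,0)$ never switches. The only lower bound it must meet concerns the doctor's reservation payoff, and this bound held initially or when the couple arrived there.
\item A couple at $(2,1)$ switches only if $b\le0$, and then goes to one of these three payoffs.
\item A couple at $(0,2)$ goes to one of the other four payoffs.
\end{itemize}
This completes the induction and shows that each couple switches at most twice. When the switches end, the second item of Lemma~\ref{lem:anchor} applies.

\emph{The union is not safe.} Let $(d_1,h_1)$ play $L$ and $(d_2,h_2)$ play $L^\top$, with null IRPs. The row players $d_1$ and $h_2$ can share $5/2$, and the column players $d_2$ and $h_1$ can share $1/2$. In each of these two games, the doctor chooses the non-negative shares and the hospital has a single action, so both games belong to $\mathcal S$.

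If one of the two couples is separated, then in some separated couple the row player gets less than $2$ and the column player at most $1/2$. These two agents block with $(2,1)$. So both couples form in every pairwise stable allocation.

Write payoffs in the order (row, column). If one couple gets $(u,v)$, the reservation payoffs of the other are $(\max\{0,5/2-u\},\max\{0,1/2-v\})$. Example~\ref{ex:L} then gives
\[
\begin{array}{l|ccccc}
\text{payoff of one couple}&(0,0)&(0,2)&(3,0)&(2,1)&(1,1)\\\hline
\text{CNE payoff of the other}&\text{none}&(3,0)&(2,1)&(1,1)&(3,0)
\end{array}
\]
This map has no point of period one or two, so the two couples cannot both play a CNE.

Finally, if a property as in the statement existed, the union of two safe classes would be safe.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Feasibility lets a couple settle its contract against fixed outside options, but it does not let several couples settle at once. Strong feasibility does. It replaces four separate convergence arguments by one existence proof, covers new classes of games, and characterizes the games that can be placed next to any feasible game.

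Some questions remain. Theorem~\ref{thm:converse} keeps the matching fixed, as the renegotiation process does, whereas the counterexamples of Theorems~\ref{thm:counter} and~\ref{thm:nolargest} rule out every matching. When $G$ is infinite, the game $G'$ of Theorem~\ref{thm:converse} need not be compact, and we do not know whether a compact one can always be found. We also make no claim about the complexity of computing anchors, and we leave open the description of the maximal safe classes.

\end{document}
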